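# Chaos and Drift of the Kasner Exponents in the Twisted $\mathcal C^\star$-algebra formulation of the Bianchi I Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisted $\mathcal C^\star$-algebra quantization of the Bianchi I model, due to Rosenbaum, Vergara, Juárez and Minzoni, leads to effective equations whose numerical solutions show oscillations of the volume near the bounce. We analyze these equations rigorously when the maximal size of the universe is large. For strong noncommutativity we prove that the oscillations are generic, and that their number in one bounce grows at least linearly with the coupling. We then show that the effect goes well beyond an oscillation. For any nonzero values of the three noncommutativity parameters, and a large enough maximal size, the flow has positive topological entropy. Moreover the Kasner exponents, which are conserved in the commutative theory, can follow any curve in a given compact part of the Kasner disc to a given accuracy. We also obtain a sharp lower bound for the volume, and exact solutions describing bounce, capture and emergence.

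PACS: 98.80.Qc, 04.60.Pp, 05.45.-a

## I. Introduction

Minisuperspace models are among the few settings in which a proposal for the geometry at the Planck scale can be followed through to a history of the universe. Many such proposals replace the singularity by a bounce, so the bounce alone does little to tell them apart. Their action on the anisotropies is more revealing, and the Bianchi I model with a massless scalar field is the simplest place to study it.

Rosenbaum, Vergara, Juárez and Minzoni [1] quantized this model with noncommuting radii, represented in a twisted $\mathcal C^\star$-algebra, and derived effective equations from a path integral. They found numerically that an exchange of momentum between the three directions makes the volume oscillate near the bounce. They also displayed solutions which re-expand, remain small, or emerge from a Planckian stage. Their argument that the oscillations are generic is a qualitative appeal to KAM theory. Juárez and Martínez [2] studied a related coherent-state model by boundary-layer and numerical methods, and obtained a lower bound for the volume at its bounce.

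In effective Loop Quantum Cosmology the Bianchi I bounce acts on the Kasner exponents by the involution $p_i\mapsto\frac23-p_i$ [3]. Bounces from deformed commutation relations are studied in [4]. Chaos of the Kasner exponents is usually associated with the spatial curvature of the Mixmaster universe, where a massless scalar field eventually stops it [5]. Recent work on chaos with deformed algebras also concerns the Mixmaster model [6]. To our knowledge neither chaos nor a large drift of the exponents has been established for the spatially flat model of [1].

The purpose of this paper is to prove both. We show that arbitrarily weak noncommutativity can carry the Kasner exponents across the Kasner disc along any prescribed route, and that chaotic solutions exist near every Kasner state. The only requirement is that the maximal size of the universe be large enough.

Several ideas are borrowed. That noncommuting coordinates act like a magnetic field is well known [7]. Our construction is an anti-integrable limit [8], and is closest to the shadowing of collision chains in billiards with small scatterers [9]. Producing a drift by chaining scattering maps is a standard strategy for Arnold diffusion [10], and the use of the Brouwer degree for shadowing follows the spirit of [11]. The theorems of [9] require convexity in the momenta, which fails here, so we give a direct proof.

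The material is arranged as follows. In Section II we recall the effective equations and bound the volume. In Section III we introduce phase variables in which a bounce becomes a scattering process. In Section IV we prove that the oscillations inside a bounce are generic. In Section V we compute the momentum exchanged in a bounce, and in Section VI we join successive bounces into exact solutions. Section VII contains the main results, Theorems VII.1 and VII.2. In Section VIII we summarize them and state their limitations.

## II. Effective Dynamics of the Noncommutative Bianchi I model

We take as given the stationary phase dynamics of Sections V and VI of [1]. The nonzero Poisson brackets are

$$\{\bar Q_i,\bar k_j\}=\frac{\delta_{ij}}{2\pi},\qquad \{\bar Q_i,\bar Q_j\}=\frac{\theta_{ij}}{2\pi\mu_i\mu_j},$$

and the scale parameters have a common product $h=\varepsilon_i\mu_i$. With $x_i=2\pi h\bar Q_i$ and $y_i=2\pi\bar k_i$, the radii, the volume and the action variables are

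$$a_i=\frac{\sin x_i}{\varepsilon_i},\qquad V=a_1a_2a_3,\qquad \chi_i=\frac{\sin x_i\sin y_i}{h}.$$

Evolution in the scalar field $\phi$ is generated by $\chi^TG\chi/4p_\phi$, subject to $\chi^TG\chi=-2p_\phi^2$. Here $G_{ii}=1$, and $G_{ij}=-\alpha_{ij}=-\cos(2\pi\varepsilon_i\varepsilon_j\theta_{ij})$ for $i\ne j$. We take $p_\phi>0$ and work on the branch $0<x_i,y_i<\pi$, where $a_i$ and $\chi_i$ are positive.

Let us set

$$P=\sqrt2\,p_\phi,\quad \delta=hP,\quad \xi=\frac{\chi}{P},\quad v=-G\xi,\quad b_{ij}=\frac{\theta_{ij}}{\mu_i\mu_jP},\quad c_i=\cos x_i\sin y_i .$$

With a prime denoting the derivative in $t=\sqrt2\pi\phi$, Hamilton's equations are

$$y_i'=v_ic_i,\qquad x_i'=-v_i\sin x_i\cos y_i+f_i,\qquad f_i=-\delta\sum_jb_{ij}c_jv_j . \tag{1}$$

They imply

$$\xi_i'=-\sum_jb_{ij}c_ic_jv_j,\qquad \xi^TG\xi=-1. \tag{2}$$

(The equation printed in [1] has one more factor $1/p_\phi$ in $f_i$. This only rescales the $b_{ij}$.) We do not impose the cutoff used in [1] to pass to the commutative equations at large volume. For $\theta=0$ the $\xi_i$ are constant and the motion is quasi-periodic.

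Throughout, "$\delta$ small" refers to $h\to0$ with $\mu_i$, $\theta_{ij}$ and $p_\phi$ fixed. Then the $b_{ij}$ are fixed, and $V_{\max}=(\varepsilon_1\varepsilon_2\varepsilon_3)^{-1}$ grows like $\delta^{-3}$. Also $G=G_0+O(\delta^4)$, where $G_0$ has all $\alpha_{ij}=1$. The lattice relations of [1] give the special case $b_{12}=b_{23}=b_{31}=2\pi/P$ and $h=1/\pi\nu$ with $\nu$ a positive integer. There small $\delta$ means large $\nu$.

**Proposition II.1.** *For all values of the parameters the constraint surface $\mathcal M$ is compact, and solutions exist for all $t$. With $\alpha=\max\alpha_{ij}$, on $\mathcal M$ we have*

$$V\ \ge\ \mu_1\mu_2\mu_3\left(\frac{2p_\phi^2}{3(2\alpha-1)}\right)^{3/2}.$$

*When the $\alpha_{ij}$ are equal and $\mathcal M$ is nonempty, the bound is attained.*

*Proof.* Since $\xi_i>0$, for distinct $i,j,k$ we have
$$1\le-\xi^TG_0\xi=4\xi_i\xi_j-(\xi_i+\xi_j-\xi_k)^2 .$$
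As $\xi_j\le1/\delta$, this gives $\xi_i\ge\delta/4$, and hence compactness.

Schur's inequality for $r_i=\xi_i^{2/3}$ and the arithmetic–geometric mean inequality give
$$\sum r_i^3+3r_1r_2r_3\ge\sum_{i<j}r_ir_j(r_i+r_j)\ge2\sum_{i<j}\xi_i\xi_j .$$
Thus $-\xi^TG_0\xi\le3\Pi$, where $\Pi=(\xi_1\xi_2\xi_3)^{2/3}$. Consequently
$$1\le-\xi^TG_0\xi-2(1-\alpha)\sum_{i<j}\xi_i\xi_j\le3(2\alpha-1)\Pi .$$
The bound follows from $a_i=\mu_iP\xi_i/\sin y_i$. For equal $\alpha_{ij}$, equality holds at $\xi_1=\xi_2=\xi_3$, $y_i=\pi/2$. ∎

## III. Phase Variables and the Scattering Limit

When all $x_i$ and $y_i$ are small, (1) gives the classical law $a_i'/a_i\approx-v_i$. The Kasner exponents are therefore $p=v/\sigma$, with $\sigma=\sum v_i$. For $G=G_0$ we find $\xi_i=\sigma(1-p_i)/2$ and $\sigma^2(1-|p|^2)=2$. Hence $p$ is a coordinate on the positive sheet of the hyperboloid in (2), and it ranges over the Kasner disc

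$$\mathcal D=\Big\{p:\ \sum p_i=1,\ \ \sum p_i^2<1\Big\}.$$

We write $v(p)$ for the velocity defined by $G_0$. Over a compact part of $\mathcal D$ the same coordinate serves for the true $G$, with corrections $O(\delta)$.

For each direction we drop the index and define

$$s=\delta\xi,\quad u=\ln\tan\frac y2,\quad \eta=\operatorname{sign}\cos x,\quad \gamma=|\cos x|,\quad g=\ln\frac2{1+\gamma},$$

$$\psi=\eta\,(u-g\cos y),\qquad K(s)=\operatorname{arcosh}\frac1s+\sqrt{1-s^2}\,\ln2,\qquad \Psi=n+\frac{\psi}{2K(s)} .$$

Here $n$ is an integer with $(-1)^n=\eta$. We put $\ell=\ln(1/\delta)$ and denote by $\|\cdot\|$ the distance to the nearest integer.

**Lemma III.1.** *Let $p$ range over a compact subset of $\mathcal D$, and let $\delta$ be small. Then $(p,\Psi \bmod 2)$ are continuous coordinates on this part of $\mathcal M$. Along solutions $\Psi$ lifts to a Lipschitz curve in $\mathbb R^3$, and almost everywhere*

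$$\psi_i'=v_i+O(\delta),\qquad c_i=\eta_i\operatorname{sech}\psi_i+O(\delta), \tag{3}$$

$$|p'|\le C\sum_{i<j}e^{-\ell(\|\Psi_i\|+\|\Psi_j\|)},\qquad |2\ell\,\Psi_i'-v_i|\le C\big(\ell^{-1}+|p'|\big), \tag{4}$$

$$\ln V=2\ell\sum_i\|\Psi_i\|+O(1). \tag{5}$$

*Proof.* We have $\sin y=\operatorname{sech}u$, $|\psi|=|u|+g|\cos y|$ and $0\le g\le1-\gamma\le\sin^2x$. Differentiating with (1) gives

$$\psi'=v\big[1-(1-\gamma-g\gamma)\sin^2y\big]-\frac{\sin x\cos y}{1+\gamma}\,f .$$

The bracket lies in $[1-s^2,1]$, which proves the first part of (3).

The line $x=\pi/2$ cuts the oval $\sin x\sin y=s$ into two arcs. Taking $v=1$ and $f=0$ in the last formula shows that $\psi$ maps each arc monotonically onto $[-K,K]$. It changes sign from one arc to the other at the common end points. Thus $\Psi \bmod 2$ is a continuous, piecewise smooth angle on the oval.

Next, $c=\eta\gamma\operatorname{sech}u$. Both $(1-\gamma)\operatorname{sech}u$ and $\operatorname{sech}u-\operatorname{sech}\psi$ lie between $0$ and $\sin^2x\sin y\le s$. This completes (3).

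Since $g\le\ln2$, we have $|c|\le4e^{-|\psi|}$. Moreover $|\psi|=2K\|\Psi\|$ and $K=\ell+O(1)$. With (2) this gives the first part of (4), and with $a=\mu P\xi\cosh u$ it gives (5). Finally,
$$2K\Psi'=\psi'-\frac{\psi}{K}\frac{dK}{ds}\,s',\qquad \Big|\frac{dK}{ds}\Big|\le\frac Cs ,$$
which gives the second part of (4). ∎

At a *site* $\Psi=n\in\mathbb Z^3$ all $y_i$ equal $\pi/2$, and the three radii bounce together. When $\Psi_i$ is a half-integer, $a_i$ takes its maximal value $1/\varepsilon_i$.

Near a site of parity $\eta_i=(-1)^{n_i}$, equations (2) and (3) tend to the *limit system*

$$\psi'=v,\qquad \xi'=-\sum_{(ij)}\eta_i\eta_jb_{ij}\operatorname{sech}\psi_i\operatorname{sech}\psi_j\;e_{ij},\qquad v=-G_0\xi . \tag{6}$$

Here $e_{ij}=v_j\hat e_i-v_i\hat e_j$, and $(ij)$ runs over $(12),(23),(31)$. By Gronwall's inequality, exact solutions converge to those of (6) as $\delta\to0$, uniformly on bounded time intervals and compact families of solutions.

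System (6) describes a massive charge in $2+1$ dimensional Minkowski space, moving through three flux tubes along the coordinate axes. For distinct $i,j,k$ we have $(\psi_i+\psi_j)'=2\xi_k>0$. Hence, while $p$ stays in a compact set,

$$\operatorname{sech}\psi_i\operatorname{sech}\psi_j\le4e^{-|\psi_i+\psi_j|}\le4e^{2|\psi(0)|-c|t|}. \tag{7}$$

A compact family of solutions with this property for all $t$ therefore has asymptotic exponents $p^\pm=p(\pm\infty)$. They are approached exponentially and depend continuously on the initial data.

## IV. Oscillations of the Volume inside a Bounce

Let $b_{12}=b_{23}=b_{31}=b$, as in [1], and consider the site $n=0$. Let $\mathcal E\subset\mathbb R^3\times\mathcal D$ be the set of $(\psi,p)$ for which $p$ is parallel to $w=(\cosh\psi_1,\cosh\psi_2,\cosh\psi_3)$. It has codimension two.

**Theorem IV.1.** *Let $\mathcal K$ be a compact set of initial data $(\psi,p)$ disjoint from $\mathcal E$. There are $t_0,c,b_0>0$ such that, for $|b|\ge b_0$ and $\delta<\delta_0(b)$, the volume of every solution starting in $\mathcal K$ has at least $c|b|$ local minima in $|t|<t_0$. For $b=0$ and small $\delta$ it has at most one.*

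*Proof.* Write (6) as $\xi'=bF(\psi)G_0\xi$. The matrix $F$ is antisymmetric and nonzero, and $Fw=0$. Therefore $J=w\cdot\xi$ satisfies
$$J'=\sum\xi_iv_i\sinh\psi_i ,$$
an equation in which $b$ does not appear.

Since $w^TG_0^{-1}w=-\sum_{i<j}w_iw_j<0$, the vector $G_0^{-1}w$ is timelike. For fixed $\psi$, the function $J$ on the hyperboloid has compact sublevel sets and attains its minimum $J_0(\psi)$ only on $\mathcal E$. On compact sets $\psi'$ and $J'$ are bounded independently of $b$. So there are $t_0>0$ and a compact set $\mathcal K'\subset\{J>J_0(\psi)\}$, both independent of $b$, such that the solutions starting in $\mathcal K$ stay in $\mathcal K'$ for $|t|\le t_0$.

Now freeze $\psi$ and use the time $bt$. The flow of $FG_0$ is a nontrivial rotation about the timelike axis $G_0^{-1}w$. Each $\xi_i$ is a positive trigonometric polynomial of degree at most one in the angle. Degrees add under multiplication, so $\xi_1\xi_2\xi_3$ is constant only if $\xi$ is, that is, only on $\mathcal E$. By compactness the frozen orbits through $\mathcal K'$ have periods at most some $T$, and on each of them $\xi_1\xi_2\xi_3$ oscillates by at least some $\beta>0$.

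On a time window of length $2T/|b|$ the solution of (6) differs from a frozen one by $O(1/|b|)$. For large $|b|$ the function $\xi_1\xi_2\xi_3\prod\cosh\psi_i$ therefore falls and rises again by a definite amount in each window. This function is the uniform limit of $V/(\mu_1\mu_2\mu_3P^3)$ as $\delta\to0$. Hence $V$ has a local minimum in each of $\lfloor t_0|b|/T\rfloor$ disjoint windows.

For $b=0$, (1) gives $(\ln V)''=\sum v_i^2(\sin^2y_i-\sin^2x_i)$. This is positive on $|t|\le t_0$ for small $\delta$. ∎

The oscillations inside a bounce are thus a cyclotron motion of the action variables.

## V. The Noncommutative Momentum Exchange

From now on the $b_{ij}$ are arbitrary nonzero numbers, large or small. We use the standard properties of the Brouwer degree: excision, homotopy invariance, and multiplicativity under products and under composition with a diffeomorphism [12].

**Definition V.1.** *Let $O\subset\mathcal D$ be open. A pair $(q,q')$ is an $\eta$-transition in $O$ if there are a bounded open set $\Omega\subset\mathbb R^4$ and a continuous family of solutions of (6), labelled by $Z\in\overline\Omega$, such that:*

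1. *the curves $p_Z(t)$, $t\in\mathbb R$, lie in one compact subset of $O$;*
2. *the map $S(Z)=(p^-,p^+)$ omits $(q,q')$ on $\partial\Omega$ and has nonzero degree at that point.*

This is an open condition on $(q,q')$, and it is unchanged by $\eta\to-\eta$.

Fix $p^*\in O$ and put $v^*=v(p^*)$. At most one $v_i^*$ vanishes, since $v_i+v_j>0$. Up to cyclic relabelling there are two cases, and in each we select two vectors:

- (i) If no $v_i^*$ vanishes, take $-\eta_1\eta_2b_{12}e_{12}$ and $-\eta_2\eta_3b_{23}e_{23}$.
- (ii) If $v_3^*=0$, choose $\eta$ with $\eta_2b_{23}\ne\eta_1b_{31}$. Take $-\eta_1\eta_2b_{12}e_{12}$ and $\pi\eta_3(\eta_2b_{23}-\eta_1b_{31})\hat e_3$.

In both cases the vectors are independent and orthogonal to $v^*$, hence tangent to the hyperboloid. Let $\omega_1,\omega_2$ be their images under the differential of $\xi\mapsto p$.

**Lemma V.2.** *Let $(Y,Y')$ range over a compact set on which $Y'-Y=A\omega_1+B\omega_2$ with $A,B>0$. For all sufficiently small $\kappa>0$, every pair $(p^*+\kappa Y,\ p^*+\kappa Y')$ is an $\eta$-transition in $O$.*

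*Proof.* Let $\mathcal B\subset(0,\infty)^2$ be a compact box containing the relevant $(A,B)$ in its interior. Put $L=\ln(1/\kappa)$ and

$$I_{ij}(z)=\int_{-\infty}^\infty\operatorname{sech}(z_i+v_i^*t)\operatorname{sech}(z_j+v_j^*t)\,dt .$$

We first choose the impact parameter $z$ as a continuous function of $(A,B)\in\mathcal B$.

In case (i) take $z=(v_1^*d_1,\,0,\,-v_3^*d_2)$. Then $I_{12}$, $I_{23}$ and $I_{31}$ are functions of $d=d_1$, $d_2$ and $d_1+d_2$ respectively. Each is a convolution of even unimodal functions and is strictly decreasing for $d>0$. With $w_{ij}=\min(|v_i^*|,|v_j^*|)$ we have
$$c\,e^{-w_{ij}d}\le I_{ij}\le C(1+d)\,e^{-w_{ij}d}.$$
Fix $d_1,d_2$ by $I_{12}=\kappa A$ and $I_{23}=\kappa B$, so that $d_1\sim L/w_{12}$ and $d_2\sim L/w_{23}$. Since $w_{31}\ge\min(w_{12},w_{23})$, we get $w_{31}(d_1+d_2)\ge(1+c)L$. Hence $I_{31}=o(\kappa)$.

In case (ii) take $z=(v_1^*d_1,\,0,\,z_3)$ with $I_{12}=\kappa A$, $z_3>0$ and $\operatorname{sech}z_3=\kappa B$. Then $I_{23}e_{23}=-\pi\kappa B\hat e_3$ and $I_{31}e_{31}=\pi\kappa B\hat e_3$.

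In both cases $|z|=O(L)$ and $I_{ij}=O(\kappa)$. Moreover, the image of $-\sum\eta_i\eta_jb_{ij}I_{ij}e_{ij}$ in the $p$-plane is $\kappa(A\omega_1+B\omega_2)+o(\kappa)$.

Now solve (6) with $\psi(0)=z$ and $p(0)=p^*+\kappa X$, where $|X|\le M$. Consider an interval around $t=0$ on which $|p-p(0)|\le M_0\kappa$. For $|t|\le C_1L$ we have $\psi=z+v^*t+O(\kappa L)$. So the products $\operatorname{sech}\psi_i\operatorname{sech}\psi_j$ equal their straight-line values up to factors $1+O(\kappa L)$. By (7), if $C_1$ is large, the times $|t|\ge C_1L$ contribute $O(\kappa^2)$ to both the true and the straight-line integrals. Hence
$$\int|p'|\,dt\le C\sum I_{ij}+O(\kappa^2L)<M_0\kappa$$
for small $\kappa$, with a suitable $M_0$ that does not depend on $M$. The assumed bound therefore holds for all $t$.

Writing $p^\pm=p^*+\kappa X^\pm$, the same estimates give, uniformly,

$$|X^--X|\le M_0,\qquad X^+-X^-=A\omega_1+B\omega_2+o(1).$$

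Choose $M>M_0+\max|Y|$, and let $\Omega=\{|X|<M\}\times\operatorname{int}\mathcal B$. Join the map $(X,A,B)\mapsto(X^-,X^+-X^-)$ linearly to the isomorphism $(X,\,A\omega_1+B\omega_2)$. This homotopy omits $(Y,Y'-Y)$ on $\partial\Omega$: use the first component when $|X|=M$, and the second when $(A,B)\in\partial\mathcal B$. So the degree is $\pm1$. ∎

Let $\mathcal D^\circ$ be $\mathcal D$ without the three chords $p_i=0$. These chords are disjoint in $\mathcal D$.

**Corollary V.3.** *(a) Every $p^*\in O\cap\mathcal D^\circ$ has a neighbourhood $U\subset O\cap\mathcal D^\circ$ for which there is a nonempty open $U'\subset O\cap\mathcal D^\circ$ with the following property. All pairs in $U\times U'$ are $(+,+,+)$-transitions in $O$, and all pairs in $U'\times U$ are $(+,-,+)$-transitions in $O$.*

*(b) If $O$ is connected, any point of $O\cap\mathcal D^\circ$ can be joined to any other, or to itself, by a finite nonempty chain of transitions in $O$.*

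*Proof.* In case (i), changing the sign of $\eta_2$ reverses both $\omega_1$ and $\omega_2$. Part (a) follows from Lemma V.2, with $U$ a disc about $p^*$ of radius a small multiple of $\kappa$, and $U'=U+\kappa(\omega_1+\omega_2)$.

By (a), any two points of $U$ are joined in two steps. Hence any two points of a component of $O\cap\mathcal D^\circ$ are joined.

In case (ii), $\omega_2$ is transverse to the chord, and changing the sign of $\eta_3$ reverses it. Take $B\gg A$ and $Y=-Y'$ in Lemma V.2. This gives transitions across the chord in both directions, near any of its points, and (b) follows. ∎

## VI. Asymptotics for Successive Bounces

To travel from one site to another, a solution has to avoid the intermediate flux tubes. This selects the following directions.

**Definition VI.1.** *A resonance is a vector $m\in\mathbb Z^3$ with nonzero, pairwise coprime entries such that $\sum m_i>0$ and $p^m=m/\sum m_i\in\mathcal D$. We define $\lambda_m>0$ by $m=\lambda_mv(p^m)$.*

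For each parity pattern with at most one even entry, the points $p^m$ of resonances with that pattern are dense in $\mathcal D$. Indeed, take the $|m_i|$ to be distinct odd primes, or twice such a prime in the even position. By the prime number theorem they can be chosen asymptotic to $N|p_i|$ as $N\to\infty$.

With $M=\max|m_i|$, Bézout's identity gives, for $i\ne j$,

$$\|\tau m_i\|+\|\tau m_j\|\ge\frac{\|\tau\|}{M}\ge\frac{\tau}{3M},\qquad 0\le\tau\le\tfrac34 . \tag{8}$$

**Lemma VI.2.** *For each resonance $m$ there is $\rho_0>0$ with the following property. Take a compact family of solutions $Z$ of (6) that stay over a compact subset of $\mathcal D$ and satisfy $|p^+-p^m|\le\rho_0$. Start exact solutions from the same data $(\psi,p)$ at a site $n$ of the same parity. Then, as $\delta\to0$, at the time $t=2\ell\lambda_m\tau$,*

$$p(t)-p_Z(t)\to0,\qquad \Psi(t)-n-\tau\lambda_mv(p^+)\to0,$$

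*uniformly in $Z$ and in $0\le\tau\le\frac34$. The same holds backwards in time, with $p^-$ in place of $p^+$.*

*Proof.* Fix a small $\beta>0$. Choose $T$ so that $|p_Z(t)-p^+|<\beta/2$ for $t\ge T$. On $[0,T]$ the claim follows from the convergence to (6). By (7), $|\psi_Z(T)-v(p^+)T|$ is bounded independently of $T$. For small $\delta$ we therefore have $|p(T)-p^+|<\beta/2$ and $|2\ell(\Psi(T)-n)-v(p^+)T|\le C_1$, with $C_1$ independent of $T$ and $\beta$.

As long as $\int_T^t|p'|\le\beta/2$, integration of the second inequality in (4) gives

$$|2\ell(\Psi(t)-n)-v(p^+)t|\le C_2+C(\beta+\ell^{-1})\,t . \tag{9}$$

Replacing $v(p^+)$ by $v(p^m)$ adds at most $C\rho_0t$ to the right side, and $v(p^m)t=2\ell\tau m$. If $\rho_0$, $\beta$ and $\ell^{-1}$ are small in terms of $m$, then (8) yields
$$2\ell\big(\|\Psi_i\|+\|\Psi_j\|\big)\ge\frac{t}{4M\lambda_m}-2C_2 .$$
The first inequality in (4) now gives $|p'|\le Ce^{-t/8M\lambda_m}$. If $T$ was chosen large enough, it follows that $\int_T^t|p'|<\beta/4$. So these estimates persist up to $\tau=3/4$.

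Dividing (9) by $2\ell$ and letting first $\delta$ and then $\beta$ tend to zero proves the claim. The backward argument is identical. ∎

Let $\mathcal T$ be a finite list of quadruples $(m,m',\eta,O)$, where $m,m'$ are resonances and $(p^m,p^{m'})$ is an $\eta$-transition in $O$. An *itinerary* is a sequence of sites $n^k$ and *flights* $m^k=n^{k+1}-n^k$ such that $(m^{k-1},m^k,\eta^k,O_k)\in\mathcal T$, where $\eta^k$ is the parity of $n^k$. It may be finite, one-sided or two-sided, and at each end it terminates with half a flight. We write $\lambda_k=\lambda_{m^k}$.

**Proposition VI.3.** *Given $\mathcal T$ and $r>0$, there is $\delta_0>0$ such that for $\delta<\delta_0$ every itinerary is followed by an exact solution, in the following sense. There are times $t_k<t_k^*<t_{k+1}$ such that $p(t)\in O_k$ on $[t_{k-1}^*,t_k^*]$, and on each complete flight*

$$|t_{k+1}-t_k-2\ell\lambda_k|\le r\ell,\qquad \big|\Psi\big(t_k+\tau(t_{k+1}-t_k)\big)-n^k-\tau m^k\big|\le r\quad(0\le\tau\le1).$$

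*At an end of the itinerary $\Psi$ reaches the midpoint of the terminal flight exactly. An itinerary that is periodic modulo $2\mathbb Z^3$ is followed by a periodic solution.*

*Proof.* Consider first a periodic itinerary. Let $\Omega_k$ and $S_k$ be as in Definition V.1. For small $\rho>0$ let $\Omega_k'$ be the part of $\Omega_k$ on which
$$|p^--p^{m^{k-1}}|<\rho,\qquad |p^+-p^{m^k}|<\rho .$$
Its closure lies in $\Omega_k$, and by excision $S_k$ has the same nonzero degree on it. The unknowns are $Z_k\in\Omega_k'$ and $\tau_k\in(\frac12-\rho,\frac12+\rho)$, with $k$ running over one period.

Evolve the data $Z_k$ forwards from the site $n^k$ for the time $2\ell\lambda_k\tau_k$. Evolve $Z_{k+1}$ backwards from $n^{k+1}$ for the time $\ell\lambda_k$. Both evolutions use the exact equations. Let $\mathcal F_k\in\mathbb R^5$ be the difference between the two resulting points in the coordinates $(p,\Psi)$. It is continuous in the unknowns, and a common zero of the $\mathcal F_k$ is an exact periodic solution.

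By Lemma VI.2, as $\delta\to0$ each $\mathcal F_k$ converges uniformly to

$$\Phi_k(p_k^+,p_{k+1}^-,\tau_k)=\Big(p_k^+-p_{k+1}^-,\ \ \lambda_k\tau_kv(p_k^+)+\tfrac12\lambda_kv(p_{k+1}^-)-m^k\Big).$$

The convergence is also uniform in $k$ and in the itinerary, because $\mathcal T$ is finite.

The map $\Phi_k$ vanishes at $(p^{m^k},p^{m^k},\frac12)$. Its differential is invertible there, because $v$ is transverse to the hyperboloid on which it lies. For small $\rho$ it is thus a diffeomorphism on the closed product of balls of radius $\rho$. It follows that the limit map $(\Phi_k)_k$, as a function of the unknowns, has degree $\pm\prod_k\deg S_k\ne0$ at the origin.

On the boundary of the domain, one of the $p_k^\pm$ or $\tau_k$ lies on the boundary of its ball. So some $|\Phi_k|$ is at least $c(\rho)>0$, a constant independent of the period. Choose $\delta_0$ so that $|\mathcal F_k-\Phi_k|<c(\rho)$ for all $k$. The linear homotopy then has no zero on the boundary, and the $\mathcal F_k$ have a common zero. Let $t_k^*$ be the matching times. The stated estimates follow from Lemma VI.2 when $\rho$ is small compared with $r$.

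At the final end of a finite itinerary we replace $\mathcal F_k=0$ by the three equations $\Psi=n^k+\frac12m^k$. Their limit is $\lambda_k\tau_kv(p_k^+)=\frac12m^k$, which has a nondegenerate solution in $(p_k^+,\tau_k)$. The initial end is treated in the same way, and the degree argument is unchanged.

For an infinite itinerary, solve its finite truncations and extract a diagonal subsequence of the $(Z_k,\tau_k)$. The matching equations pass to the limit by continuity. ∎

## VII. Kasner Drift and Chaos

We can now describe the long-time effect of the noncommutativity.

**Theorem VII.1.** *Let $\theta_{12}\theta_{23}\theta_{31}\ne0$ and $p_\phi>0$. For every compact $\mathcal K\subset\mathcal D$ and every $r>0$ there is $\delta_0>0$ with the following property. If $\delta<\delta_0$, then for every continuous curve $\Gamma:\mathbb R\to\mathcal K$ there are a solution of (1) and an increasing homeomorphism $\vartheta$ of $\mathbb R$ such that*

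$$|p(t)-\Gamma(\vartheta(t))|<r\qquad\text{for all }t\in\mathbb R .$$

*Any two points of $\mathcal K$ are connected in this way, up to the error $r$, in a time at most $C\ln(1/\delta)$.*

Note that $\delta_0$ does not depend on the curve. For $\theta=0$, by contrast, $p$ is constant.

*Proof.* We may assume that $\mathcal K$ is convex. Put $r'=r/5$, and choose a finite set $\mathcal N\subset\mathcal D^\circ$ such that every point of $\mathcal K$ is at distance less than $r'$ from $\mathcal N$. For $q\in\mathcal N$ let $O_q$ be the part of $\mathcal D$ at distance less than $3r'$ from $q$. For each $q'\in\mathcal N\cap O_q$, Corollary V.3(b) gives a chain of transitions in $O_q$ from $q$ to $q'$. Fix these finitely many chains.

For each of their vertices, and each of the four parity patterns with at most one even entry, choose a resonance of that pattern whose direction is close to the vertex. By openness, all the transitions survive when vertices are replaced by any of these directions. The resulting quadruples, with both signs of $\eta$, form a finite list $\mathcal T$. Take $\delta_0$ from Proposition VI.3.

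Given $\Gamma$, cut $\mathbb R$ into consecutive intervals $[s_j,s_{j+1}]$ whose images have diameter less than $r'$. Choose $q_j\in\mathcal N$ at distance less than $r'$ from $\Gamma(s_j)$. Then $q_{j+1}\in O_{q_j}$, and we concatenate the corresponding chains.

If two consecutive transitions require the parities $\eta$ and $\eta'$, exactly one of the vectors $\pm(\eta_i\eta_i')_i$ has at most one positive entry. At their common vertex we use the resonance for which $(-1)^{m_i}$ equals that vector. Every site then has the required parity, up to an irrelevant overall sign, so we have an itinerary.

The solution that follows it has $p(t)\in O_{q_j}$ throughout the $j$-th chain. Let $\vartheta$ map that time interval affinely onto $[s_j,s_{j+1}]$. The error is then less than $5r'=r$. Each chain lasts between $c\ell$ and $C\ell$, and a straight segment in $\mathcal K$ needs a bounded number of chains. ∎

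**Theorem VII.2.** *Let $\theta_{12}\theta_{23}\theta_{31}\ne0$ and $p_\phi>0$, and let $O\subset\mathcal D$ be open and nonempty. There are resonances $\mathfrak m_0\ne\mathfrak m_1$ and $\mathfrak m'$, and a constant $c>0$, such that the following hold for every $r>0$ and all sufficiently small $\delta$.*

*(a) Every sequence $(w_j)\in\{0,1\}^{\mathbb Z}$ is realized by a solution with $p(t)\in O$ for all $t$, whose successive flights are $\dots,\mathfrak m',\mathfrak m_{w_j},\mathfrak m',\mathfrak m_{w_{j+1}},\dots$ At the fraction $\tau$ of a flight $m$ its volume satisfies*

$$\Big|\frac{\ln V}{2\ell}-\sum_i\|\tau m_i\|\Big|\le r . \tag{10}$$

*Periodic sequences are realized by periodic solutions.*

*(b) The flow on $\mathcal M$ has topological entropy at least $c/\ln(1/\delta)$ per unit of $t$.*

*(c) For every finite word there is a solution that starts at $V=V_{\max}$, performs the flights of that word with $V\le\delta^{c}V_{\max}$, and returns exactly to $V=V_{\max}$. For every one-sided infinite word there is a solution that starts at $V_{\max}$ and eventually stays below $\delta^cV_{\max}$ for ever. There is also one that reaches $V_{\max}$ after an infinite past below this level.*

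*Proof.* We may take $r$ as small as we please. Take $U,U'\subset O$ from Corollary V.3(a). Choose $\mathfrak m_0\ne\mathfrak m_1$ with directions in $U$ and $\mathfrak m'$ with direction in $U'$, all of pattern (odd, even, odd). Start $\mathfrak m'$ at a site of parity $(+,+,+)$. The parities then alternate between $(+,+,+)$ and $-(+,-,+)$, so each sequence in (a) defines an itinerary. Part (a) follows from Proposition VI.3 and (5).

For (b), take $2^N$ of these solutions with different words $w_1\dots w_N$, all started at the site $n=0$. Each completes its word within a time $CN\ell$. Suppose that two of them stay so close on $\mathcal M$ during this time that their phases agree modulo 2 within $r$. By continuity their lifted phases also agree within $r$. Hence each point of the first polygon of flights, up to the end of its word, lies within $3r$ of the second polygon.

Both polygons are graphs of bounded slope over the coordinate $\Psi_1+\Psi_2+\Psi_3$. One unit of this coordinate after the site at which the words first differ, they are a distance $|p^{\mathfrak m_0}-p^{\mathfrak m_1}|$ apart. This is a contradiction for small $r$. So the $2^N$ solutions are separated at a scale independent of $N$, and the entropy is at least $\ln2/C\ell$.

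For (c), choose a resonance $\bar{\mathfrak m}$ with direction in $U$ and all entries odd. Begin the itinerary with half a flight $\bar{\mathfrak m}$ followed by $\mathfrak m'$. End it with $\mathfrak m'$ followed by half a flight $\bar{\mathfrak m}$. At both ends all the $\Psi_i$ are exactly half-integers, so $V=V_{\max}$.

On the complete flights, $\tau m_1$ and $\tau m_2$ are never both half-integers. Otherwise coprimality would give $2\tau\in\mathbb Z$, and then $\tau m_2\in\mathbb Z$ because $m_2$ is even. So $\sum\|\tau m_i\|$ stays a fixed distance below $3/2$. Since $\ln V_{\max}=3\ell+O(1)$, (10) gives the bound on $V$. One-sided itineraries give the last two statements. ∎

The profile in (10) vanishes only at the ends of a flight. We may choose $\lambda_{\mathfrak m_0}\ne\lambda_{\mathfrak m_1}$, and then the binary sequence can be read from the volume alone, through the intervals between its deepest minima.

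Part (c) gives exact counterparts of the bouncing, captured and emerging solutions computed in [1]. The last two types are not recurrent. By the Poincaré recurrence theorem they form a null set for every invariant probability measure.

## VIII. Conclusions

In the effective Bianchi I cosmology of [1], noncommutativity acts as a magnetic field concentrated where two radii bounce together. At strong coupling the resulting cyclotron motion makes the volume oscillate inside a single bounce, for all data outside a set of codimension two. This proves, in that regime, the genericity argued for in [1].

At any nonzero coupling, a small exchange of momentum in one bounce is amplified during the long flight that follows, and determines how the next bounce takes place. The Kasner exponents can then follow any route in the Kasner disc, and the volume can encode any binary sequence. The perturbed invariant tori invoked in [1] therefore cannot describe the whole dynamics. No spatial curvature is involved, and the scalar field does not suppress the effect.

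These results concern the stationary phase equations, and we make no claim about the operator constraint. The threshold $\delta_0$ has not been computed, so we do not assert that it covers the numerical values used in [1]. Nor have we shown that the chaotic solutions have positive measure, and they may coexist with many invariant tori. It would be of interest to estimate this measure, and to find what remains of the drift for a wave packet of finite width.
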